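\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Liouville Functions with Complex Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koiran proved that every well balanced polynomial system has a solution on
the graph of $H(x)=\sum x^i/a_i$ if the $a_i$ are integers which grow fast
enough. We prove this for arbitrary complex $a_i$, for systems involving
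derivatives of $H$, and under an optimal growth condition. It follows that
the complex field expanded with such a function and all its derivatives is
quasiminimal.
\end{abstract}

\section{Introduction}

The Liouville functions of Wilkie~\cite{Wilkie} are the series
$H(x)=\sum_{i\geq 1}x^i/a_i$ in which the $a_i$ are nonzero integers and
\begin{equation}\label{wilkie}
\mbox{for each } l\geq 1,\quad |a_{i+1}|>|a_i|^{i^l}
\mbox{ holds from some index on.}
\end{equation}
Wilkie proved that they satisfy a Schanuel-type inequality. He also solved
the balanced systems $G(\ov x,H(\ov x))=0$ where $G$ is a polynomial map
with integer coefficients. The main theorem of Koiran~\cite{Koiran} solves
all well balanced systems with complex coefficients. Together, these results
make $(\C,+,\times,H)$ a model of the limit theory of generic
polynomials~\cite{KoiranGen}, which is also Zilber's theory of a generic
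function~\cite{Zilber}. Dmitrieva~\cite{Dmitrieva} has since shown that the
entire models of this theory are quasiminimal, that is, their definable
subsets of $\C$ are countable or cocountable (see also~\cite{Kirby}).
Dembner~\cite{Dembner} has shown that this fails for some entire functions.

The proofs of Wilkie and Koiran are arithmetic: they depend on the partial
sums of $H$ having rational coefficients of controlled height. In this paper
we show that no arithmetic hypothesis is needed for the existence of
solutions. Koiran's theorem is improved in three ways.
\begin{enumerate}
\item The $a_i$ may be arbitrary complex numbers.
\item The system may involve any number of derivatives of $H$, as
in~\cite{Zilber}. The solution can be chosen nonsingular and outside any
given proper subvariety.
\item We find the exact growth threshold. For a nondecreasing function
$\varphi\geq2$, the condition ``$|a_{i+1}|\geq|a_i|^{\varphi(i)}>1$ for all
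large $i$'' guarantees the existence of solutions if and only if $\varphi$ is
not bounded by a polynomial. In particular, for complex $a_i$ no single value
of $l$ is enough in~(\ref{wilkie}).
\end{enumerate}
Our functions need not satisfy Wilkie's inequality, since one can for instance
adjust $a_1$ to get $H(1)=0$. We show that they are nevertheless quasiminimal,
together with all their derivatives, and that their first-order theory is
determined by a countable substructure.

The systems are described in section~\ref{systems}. Section~\ref{outline}
contains the statement of the main theorem, an outline of its proof and the
tools that we borrow. The proof occupies sections~\ref{polys}
and~\ref{method}. The growth threshold is established in
section~\ref{optimal}, and the model-theoretic consequences in
section~\ref{theory}.

\section{Well Balanced Systems}\label{systems}

\subsection{Definitions}

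Fix $n\geq1$ and $m\geq0$. We denote by $J_m^n$ the space $\C^{n(m+2)}$, with
coordinates divided into $n$ \emph{blocks} $(x_i,y_{i,0},\ldots,y_{i,m})$.
For $I\subseteq\{1,\ldots,n\}$, $\pr_I$ is the projection on the blocks
indexed by $I$. Given an entire function $f$ and $\ov x\in\C^n$ we set
$$j^mf(\ov x)=\big(x_i,f(x_i),f'(x_i),\ldots,f^{(m)}(x_i)\big)_{1\leq i\leq n}
\in J_m^n .$$
A zero $p$ of a polynomial map $G:J_m^n\to\C^n$ is \emph{well balanced} if:
\begin{itemize}
\item[(a)] its coordinates $x_1,\ldots,x_n$ are pairwise distinct;
\item[(b)] one can select one variable in each block so that the
corresponding $n\times n$ minor of the Jacobian matrix $dG(p)$ is nonzero;
\item[(c)] none of the forms $dx_i$ vanishes identically on $\ker dG(p)$.
\end{itemize}
For $m=0$ this is the definition of~\cite{Koiran}, except that we allow
$x_i=0$.

A \emph{system} is a pair $(G,g)$, where $g$ is one more polynomial on
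$J_m^n$. It is \emph{admissible} if $G$ has a well balanced zero at which
$g\neq0$. Write $\partial_{i,j}=\partial/\partial y_{i,j}$ and
$$D_i=\frac{\partial}{\partial x_i}+\sum_{j\geq0}y_{i,j+1}\,\partial_{i,j},
\qquad DG=(D_1G,\ldots,D_nG),\qquad \Delta=\det DG.$$
The entries of $DG$ are polynomials on $J^n_{m+1}$, and the Jacobian matrix of
$\ov x\mapsto G(j^mf(\ov x))$ is $DG(j^{m+1}f(\ov x))$. We call $\ov x$ a
\emph{regular solution} of $(G,g)$ for $f$ if
$$G(j^mf(\ov x))=0\quad\mbox{and}\quad (g\Delta)(j^{m+1}f(\ov x))\neq0 .$$

\subsection{A Geometric Formulation}

Let $V\subseteq J_m^n$ be an irreducible variety of dimension $n(m+1)$. We say
that $V$ is \emph{free} if the functions $x_1,\ldots,x_n$ on $V$ are
nonconstant and pairwise distinct. We say that it is \emph{broad} if
$\dim\pr_IV\geq(m+1)|I|$ for all $I$.

\begin{lemma}\label{geometric}
If $V$ is free and broad and $W$ is a proper algebraic subset of $V$, there is
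an admissible system $(G,g)$ such that
$\{G=0,\ g\neq0\}\subseteq V\setminus W$.
\end{lemma}
\begin{proof}
Take a general point $p\in V$, and let $G$ consist of $n$ polynomials which
vanish on $V$ and have independent differentials at $p$. The kernel $T$ of
$dG(p)$ is the tangent space to $V$, so (a) and (c) hold by freeness.

By generic smoothness $\dim\pr_IT\geq(m+1)|I|$ for all $I$. Applying this to
the complement of $I$, we see that the vectors of $T$ supported on the blocks
of $I$ form a space of dimension at most $(m+1)|I|$. The columns of $dG(p)$ in
these blocks therefore have rank at least $|I|$. By Rado's
theorem~\cite{Rado}, this is the condition for the existence of $n$
independent columns, one in each block. Hence (b) holds. Finally, choose $g$
vanishing on $W$ and on the other components of $\{G=0\}$, but not at $p$.
\end{proof}

\subsection{Transversality}

If $m>0$, the tangent vectors to $\ov x\mapsto j^mf(\ov x)$ cannot be
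prescribed freely at a given point of $J_m^n$. We therefore have to check that
an admissible system is compatible with the condition $\Delta\neq0$.

\begin{lemma}\label{transversal}
Let $(G,g)$ be admissible. For every $N$ there are points
$q_1,\ldots,q_N\in J^n_{m+1}$ at which $G=0$ and $g\Delta\neq0$, and whose
$nN$ $x$-coordinates are pairwise distinct.
\end{lemma}
\begin{proof}
Let $p$ be a well balanced zero with $g(p)\neq0$, and let $V$ be the component
of $\{G=0\}$ through $p$. By (a) and (c) the functions $x_i$ on $V$ are
nonconstant and pairwise distinct. It is enough to show that $\Delta$ does not
vanish identically on the irreducible variety $V\times\C^n\subseteq
J^n_{m+1}$, since the $q_k$ can then be chosen on it one after the other.

Let $R$ be the localization of $\C[x_i,y_{i,j};\ 1\leq i\leq n,\ j\geq0]$ at
the prime ideal generated by the ideal of $V$. As $dG(p)$ has rank $n$, the
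maximal ideal $\mathfrak m$ of $R$ is generated by the components of $G$. Call
a derivation $\xi$ of $R$ \emph{tangent} if it preserves $\mathfrak m$, or
equivalently if $\xi G\equiv0$ modulo $\mathfrak m$. The bracket of two
tangent derivations is tangent.

Suppose that $\Delta\in\mathfrak m$. Then there is a tangent derivation
$\xi=\sum_{h\in I}\lambda_hD_h$, where $I\neq\emptyset$ and the $\lambda_h$
are units. The vectors $D_hG$ ($h\in I$) span a subspace $E$ of
$(R/\mathfrak m)^n$ of dimension less than $|I|$. Fix $i\in I$. We show by
descending induction on $j$ that $\partial_{i,j}G\in E$. This is clear for
$j>m$. If it holds for some $j\geq1$, there is a tangent derivation
$\eta=\partial_{i,j}-\sum_{h\in I}\mu_hD_h$. The $D_h$ commute with each
other, and $[\partial_{i,j},D_h]$ equals $\partial_{i,j-1}$ for $h=i$ and $0$
otherwise. Hence
$$[\eta,\xi]=\lambda_i\partial_{i,j-1}+\sum_{h\in I}\nu_hD_h$$
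for some $\nu_h\in R$. This derivation is tangent, so that
$\partial_{i,j-1}G\in E$.

Since $D_iG\in E$ we also obtain $\partial G/\partial x_i\in E$. Thus all the
columns of $dG$ in the blocks of $I$ lie in $E$. The minor in (b) then
vanishes on $V$, which is absurd.
\end{proof}

\section{Outline of the Proof}\label{outline}

It is convenient to work with the Taylor coefficients rather than with their
inverses.

\begin{definition}
A generalized Liouville function is a series $H(x)=\sum_{i\geq0}c_ix^i$ with
complex coefficients such that:
\begin{itemize}
\item[\rm(L1)] $0<|c_{i+1}|\leq|c_i|^2<1$ for all large $i$;
\item[\rm(L2)] for every integer $l\geq1$ there are arbitrarily large integers
$k$ such that $|c_{i+1}|\leq|c_i|^{k^l}$ for $k\leq i\leq lk$.
\end{itemize}
\end{definition}

Such a function is entire by (L1). Both conditions hold for $c_i=1/a_i$ if the
$a_i$ are complex numbers which satisfy~(\ref{wilkie}) and are eventually of
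modulus greater than~$1$. In particular they hold for Wilkie's functions.

\begin{theorem}[Main Theorem]\label{main}
Let $H$ be a generalized Liouville function. Every admissible system has a
regular solution for $H$.
\end{theorem}

Koiran's theorem follows by taking $m=0$, $g=1$ and $H$ a Liouville function.
Lemma~\ref{geometric} gives the following geometric form.

\begin{corollary}\label{dense}
Let $H$ be a generalized Liouville function. If $V\subseteq J_m^n$ is free and
broad, the points of $V$ of the form $j^mH(\ov a)$ are Zariski dense in $V$.
\end{corollary}

Let $\Pol_d\simeq\C^d$ be the space of polynomials $P=\sum_{i<d}t_ix^i$, and
let $H_d=\sum_{i<d}c_ix^i$. As in~\cite{Wilkie,Koiran}, we solve the system
for a partial sum and treat the rest of the series as a perturbation. The
difficulty is that the coefficients of $H_d$ may satisfy algebraic relations,
exactly or to an arbitrary precision. We cannot keep them as constants in our
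formulas, and have to quantify over all of them. Quantifier elimination then
produces degrees $d^{O(d)}$, which are far too large for the gap between two
consecutive coefficients.

The way out is to use gaps of two different sizes. In section~\ref{polys} we
show that the polynomials without a regular solution have codimension
proportional to $d$. By a counting argument, they then lie on a hypersurface
of degree only $d^{O(1)}$ whose equation omits a fixed proportion of the first
and of the last coefficients. The gaps between consecutive coefficients are
large enough for this hypersurface. The gaps accumulated over the two omitted
ranges are large enough for quantifier elimination. The idea of finding a
hypersurface of small degree by counting, and avoiding it with a fast growing
sequence, goes back to Strassen's work on lower bounds~\cite{Strassen}.

We now list the tools. The first one is quantifier elimination over the reals,
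in the form given by Renegar~\cite[Theorem~1.2]{Renegar}; see
also~\cite[Chapter~14]{BPR}.

\begin{proposition}\label{qe}
Consider a prenex formula of the language of ordered rings with $\ell\geq1$
free variables and $\omega$ blocks of quantifiers, of sizes
$n_1,\ldots,n_\omega$. Assume that it involves at most $s\geq2$ integer
polynomials, of degree at most $D\geq2$ and with coefficients of bit size at
most $\tau$. Set $E=(sD)^{Cn_1\cdots n_\omega}$, where $C$ is a suitable
constant depending only on $\omega$.

Over $\R$, the formula is equivalent to a disjunction of at most $E^\ell$
quantifier-free formulas. Each of these involves at most $E$ integer
polynomials, of degree at most $E$ and with coefficients of bit size at most
$\tau E^\ell$.
\end{proposition}

We call a sequence of sets $X_d\subseteq\R^{\ell_d}$ \emph{tame} if
$\ell_d=O(d)$ and $X_d$ is defined by a prenex formula with $O(1)$ quantified
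variables and $d^{O(1)}$ integer polynomials, of degree and bit size
$d^{O(1)}$. A complex variable counts as two real variables.

\begin{lemma}\label{hilbert}
Let $(B_d)$ be a tame sequence of constructible subsets of complex affine
spaces. The restrictions to $B_d$ of the complex polynomials of degree at most
$\nu$ form a vector space of dimension at most $d^{O(d)}(\nu+1)^{\dim B_d}$,
where the implied constant does not depend on $\nu$.
\end{lemma}
\begin{proof}
For an irreducible variety $Y$ of dimension $e$, the corresponding space has
dimension at most $\deg Y\cdot\binom{\nu+e}{e}\leq\deg Y\cdot(\nu+1)^e$ by a
theorem of Chardin~\cite{Chardin}. It is thus enough to show, for each $e$,
that the degrees of the $e$-dimensional components of the Zariski closure of
$B_d$ add up to at most $d^{O(d)}$.

This sum is the number of points in which these components meet a generic
affine subspace $A$ of codimension $e$. These points belong to $B_d$ and to no
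component of another dimension, so they are isolated in $B_d\cap A$. Now a
subset of $\R^\ell$ defined without quantifiers by $s$ real polynomials of
degree at most $D$ has at most $(sD)^{O(\ell)}$ connected
components~\cite[Chapter~7]{BPR}. By Proposition~\ref{qe}, $B_d\cap A$ is a
union of $d^{O(d)}$ such sets with $s,D=d^{O(1)}$ and $\ell=O(d)$. It
therefore has at most $d^{O(d)}$ isolated points.
\end{proof}

As in~\cite{Koiran}, the parameters of a system will be allowed to range over
a compact set.

\begin{lemma}\label{compact}
Let $\Omega\subseteq\C^r$ be constructible over $\Q$. Every point of $\Omega$
lies in a compact subset of $\Omega$ which is definable without parameters in
the real field.
\end{lemma}
\begin{proof}
The point lies in a subset of $\Omega$ of the form
$\{z;\ f_1(z)=\cdots=f_s(z)=0,\ f_0(z)\neq0\}$, where the $f_i$ are integer
polynomials. Add the conditions $|f_0(z)|\geq1/b$ and $\|z\|\leq b$ for a
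large integer $b$.
\end{proof}

The last tool is a form of Newton's method.

\begin{lemma}\label{newton}
Let $F$ be a holomorphic map with values in $\C^n$, defined near the closed
ball of center $\ov a\in\C^n$ and radius $\rho$. Let $A$ be an invertible
matrix with $\|A^{-1}\|\leq M$. If $\|F(\ov a)\|\leq\rho/(2M)$, and
$\|dF-A\|\leq1/(2M)$ on the ball, then $F$ has a nonsingular zero in the ball.
\end{lemma}
\begin{proof}
The map $\ov x\mapsto\ov x-A^{-1}F(\ov x)$ has a derivative of norm at most
$1/2$ and moves $\ov a$ by at most $\rho/2$. It is therefore a contraction of
the ball, and its fixed point is a nonsingular zero of $F$.
\end{proof}

\section{Polynomials Without Regular Solutions}\label{polys}

Koiran~\cite{KoiranGen} showed that for $m=0$, a generic polynomial solves
every system in a family with $r$ parameters as soon as its degree exceeds a
bound which is linear in $r$. The next result is a bound of the same nature.
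We give a direct proof, which is valid for all $m$.

\begin{theorem}\label{codim}
Let $(G,g)$ be admissible, and let $B$ be the set of $P\in\Pol_d$ for which
$(G,g)$ has no regular solution. Then $B$ is Zariski closed, and the
codimension $e$ of any of its irreducible components satisfies
$$(2e+1)\,n(m+2)>d.$$
\end{theorem}
\begin{proof}
The set $B$ is constructible, and it is closed in the usual topology by the
implicit function theorem. Hence it is Zariski closed. Let $Y$ be a component
of codimension $e$. Set $N=2e+1$ and assume that $Nn(m+2)\leq d$.

Take $q_1,\ldots,q_N$ as in Lemma~\ref{transversal}, and let $\ov x_k\in\C^n$
be the tuple of $x$-coordinates of $q_k$. By Hermite interpolation, the
derivatives of order $0,\ldots,m+1$ of an element of $\Pol_d$ can be
prescribed arbitrarily at the $nN$ coordinates of $\ov x_1,\ldots,\ov x_N$.
Choose $Q\in\Pol_d$ with $j^{m+1}Q(\ov x_k)=q_k$ for all $k$, and choose
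$P_0\in Y$. By interpolation again we can write $P_0-Q=R_1+\cdots+R_N$, where
$R_k\in\Pol_d$ has a zero of multiplicity at least $m+2$ at each coordinate of
$\ov x_h$ for all $h\neq k$. For $u=(u_0,\ldots,u_e)\in\C^{e+1}$ we set
$$s_k(u)=1+\sum_{j=0}^ek^ju_j,\qquad P_u=Q+\sum_{k=1}^Ns_k(u)R_k .$$
The value $u=0$ gives back $P_0$. Moreover there are fixed vectors $w_k$ such
that
\begin{equation}\label{jets}
j^{m+1}P_u(\ov x_k)=q_k+s_k(u)w_k .
\end{equation}

The algebraic set $\{u;\ P_u\in Y\}$ is nonempty, so by the dimension theorem
it has codimension at most $e$ in $\C^{e+1}$. Let $Z$ be a closed irreducible
curve in this set. No $s_k$ has a zero on $Z$, since by~(\ref{jets}) $\ov x_k$
would be a regular solution for the corresponding $P_u$. On the smooth
projective model of $Z$, the divisor of $s_1\cdots s_N$ is therefore supported
by the places at infinity. As this divisor has degree $0$, the valuation $v$
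at one of these places satisfies
$$v(s_1)+\cdots+v(s_N)\geq0 .$$
Let $\mu=-\min_jv(u_j)>0$. We have $v(s_k)\geq-\mu$ for all $k$. Each $u_j$ is
an affine function of any $e+1$ of the $s_k$ (Vandermonde), so this inequality
is strict for at most $e$ values of $k$. At least $e+1$ of the $v(s_k)$ are
thus equal to $-\mu$. The others, at most $e$ in number, add up to at least
$(e+1)\mu$. Hence $v(s_k)>\mu$ for some $k$.

Let $u$ tend to infinity along the corresponding branch of $Z$. Then
$|s_k(u)|\,\|u\|\to0$. If we set $\rho=(|s_k(u)|/\|u\|)^{1/2}$, we have
$$s_k(u)=o(\rho)\quad\mbox{and}\quad\rho\|u\|\to0 .$$
The coefficients of $P_u$ are $O(\|u\|)$. By~(\ref{jets}),
$j^{m+1}P_u(\ov x)$ therefore tends to $q_k$, uniformly on the ball
$\|\ov x-\ov x_k\|\leq\rho$. Let $F(\ov x)=G(j^mP_u(\ov x))$. On this ball
$dF$ tends to the invertible matrix $DG(q_k)$, and $g(j^mP_u(\ov x))$ tends to
$g(q_k)\neq0$. At the center we have $F(\ov x_k)=O(|s_k(u)|)=o(\rho)$. By
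Lemma~\ref{newton} there is eventually a regular solution for $P_u$. This
contradicts $P_u\in Y$.
\end{proof}

\section{The Elimination Method}\label{method}

In this section $H$ is a generalized Liouville function, and
$$\epsilon_d=|c_d|^{1/d^2}.$$
By (L1) we have $\epsilon_d\to0$, and for large $d$
\begin{equation}\label{tail}
|c_{d+j}|\leq\epsilon_d^{\,d^2(j+1)}\qquad(j\geq0).
\end{equation}
We denote by $\|\Phi\|_1$ the sum of the moduli of the coefficients of a
polynomial $\Phi$.

\begin{lemma}\label{dominant}
Let $\Phi\in\C[t_1,\ldots,t_M]$ be nonzero and of degree less than $s$ in each
variable. Then $\Phi$ has a nonzero term $\gamma t^\alpha$ such that
$$|t^{-\alpha}\Phi(t)-\gamma|\leq\|\Phi\|_1\,|t_1|$$
whenever $0<|t_1|\leq1$ and $0<|t_{i+1}|\leq|t_i|^s$ for $1\leq i<M$.
\end{lemma}
\begin{proof}
Order the exponents of $\Phi$ lexicographically, starting from the last
variable, and let $\alpha$ be the smallest. If $\beta$ is another exponent and
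$i$ is the last index at which they differ, then $\beta_i>\alpha_i$. Hence
$|t^{\beta-\alpha}|\leq|t_i|\prod_{j<i}|t_j|^{1-s}\leq|t_1|$.
\end{proof}

In the next proposition, one should think of $B_d$ as a set of bad polynomials
with auxiliary data $w$, and of $E_d$ as describing those which are bad up to
an error $\epsilon$.

\begin{proposition}\label{avoid}
Let $B_d\subseteq\Pol_d\times\C^{r_d}$ and
$E_d\subseteq\Pol_d\times\C^{r_d}\times(0,1)$ be tame sequences. Assume that
there is $\lambda>0$ such that for all large $d$:
\begin{itemize}
\item[\rm(i)] $B_d$ is constructible and $\dim B_d\leq(1-\lambda)d$;
\item[\rm(ii)] the projection of $E_d$ on $\C^{r_d}$ is bounded, and
$(P,w)\in B_d$ whenever $(P,w,0)$ is a limit of points of $E_d$.
\end{itemize}
Then there are arbitrarily large $d$ such that
$(H_d,w,\epsilon_d)\notin E_d$ for all $w$.
\end{proposition}
\begin{proof}
Fix an integer $h\geq\max(5,4/\lambda)$ and an integer $b\geq\sup_i|c_i|$. We
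only consider values $d=hk$ with $k$ large, so that $\dim B_d\leq d-4k$.

\medskip\noindent\emph{Step 1: a hypersurface of small degree.}
Consider the polynomials in the coefficients $t_{2k},\ldots,t_{d-k}$ of $P$
which have degree less than $s$ in each variable. They form a space of
dimension $s^{d-3k+1}$. By Lemma~\ref{hilbert}, their restrictions to $B_d$
form a space of dimension at most $d^{O(d)}(ds)^{d-4k}$. Since $k=d/h$, the
first number is the larger one if $s=d^C$, where $C$ is a sufficiently large
integer independent of $d$. With this choice of $s$, some nonzero
$\Phi(t_{2k},\ldots,t_{d-k})$ in our space vanishes on $B_d$.

Let $L_d\subseteq\Pol_d$ be defined by the conditions
$$|t_i|\leq b\quad(0\leq i<d),\qquad
0<|t_{i+1}|\leq|t_i|^s\quad(2k\leq i<d-k).$$
Applying Lemma~\ref{dominant} to $\Phi$, we obtain $\eta_d>0$ such that
\begin{equation}\label{miss}
P\in L_d\mbox{ and }|t_{2k}|\leq\eta_d\ \Longrightarrow\
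(P,w)\notin B_d\mbox{ for all }w .
\end{equation}
No lower bound on $\eta_d$ will be needed.

\medskip\noindent\emph{Step 2: elimination.}
Consider the set
$$S_d=\{(|t_{2k}|,|t_{d-k}|,\epsilon);\ P\in L_d,\ (P,w,\epsilon)\in E_d\}
\subseteq\R^3 .$$
It is defined by a formula with one block of $O(d)$ existential quantifiers,
followed by $O(1)$ other quantifiers. This formula involves $d^{O(1)}$ integer
polynomials of degree and bit size $d^{O(1)}$. By Proposition~\ref{qe} there
is an integer $T=d^{O(d)}$ such that $S_d$ has a quantifier-free definition by
integer polynomials $\Psi$ with $\deg\Psi<T$ and $\|\Psi\|_1<2^T$.

Call a triple $(\alpha,\beta,\epsilon)$ of positive reals \emph{separated} if
$$\alpha\leq2^{-T},\qquad\beta\leq\alpha^T,\qquad\epsilon\leq\beta^T .$$
By Lemma~\ref{dominant}, each nonzero $\Psi$ has the same sign at all
separated triples, namely the sign of the nonzero integer $\gamma$. Hence
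$S_d$ contains either all the separated triples or none of them.

Suppose that it contains all of them. Keeping $d$ fixed, take
$\alpha=\min(\eta_d,2^{-T})$ and $\beta=\alpha^T$, and let $\epsilon\to0$. The
corresponding pairs $(P,w)$ stay bounded, and by (ii) they have a limit point
in $B_d$. This limit point satisfies $|t_{2k}|=\alpha$ and $|t_{d-k}|=\beta$,
as well as the weak inequalities in the definition of $L_d$. Since $\beta>0$,
none of $t_{2k},\ldots,t_{d-k}$ is zero, so the strict inequalities hold too.
This contradicts~(\ref{miss}). Therefore $S_d$ contains no separated triple.

\medskip\noindent\emph{Step 3: the growth condition.}
Since $d=hk$, there is a fixed integer $l\geq h$ such that $k^l\geq s$ and
$k^{lk}\geq Td^2$ for all large $k$. Take a large $k$ given by (L2) for this
$l$. Then $H_d\in L_d$. We also have $|c_k|\leq1/2$ and
$$|c_{i+k}|\leq|c_i|^{Td^2}\qquad(k\leq i\leq d-k).$$
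As $d-k\geq3k$, the triple $(|c_{2k}|,|c_{d-k}|,\epsilon_d)$ is separated. It
is thus not in $S_d$, and so $(H_d,w,\epsilon_d)\notin E_d$ for all $w$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $(G,g)$ be admissible. Consider all the systems $(G_z,g_z)$ on $J_m^n$
whose degrees are at most those of $(G,g)$, where $z\in\C^r$ is the list of
coefficients. The set $\Omega$ of those $z$ for which the system is admissible
is definable without parameters in the field $\C$, hence constructible over
$\Q$. Let $Z\subseteq\Omega$ be a compact set given by Lemma~\ref{compact}
which contains the list of coefficients of $(G,g)$.

Let $B_d$ be the set of $(P,z)\in\Pol_d\times\Omega$ such that $(G_z,g_z)$ has
no regular solution for $P$. Let $E_d$ be the set of
$(P,z,\epsilon)\in\Pol_d\times Z\times(0,1)$ such that it has no regular
solution $\ov x$ with
\begin{equation}\label{stable}
\|\ov x\|\leq1/\epsilon\quad\mbox{and}\quad
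|(g_z\Delta_z)(j^{m+1}P(\ov x))|\geq\epsilon .
\end{equation}
Both sequences are tame. Condition (i) of Proposition~\ref{avoid} follows from
Theorem~\ref{codim}, applied for each $z\in\Omega$. Condition (ii) holds since
$Z$ is compact and since a regular solution persists, and varies continuously,
under small changes of $(P,z)$.

Hence there are arbitrarily large $d$ such that $(G,g)$ has a regular solution
$\ov a$ for $H_d$ which satisfies~(\ref{stable}) with $\epsilon=\epsilon_d$.
It remains to pass from $H_d$ to $H$. For large $d$ and $|x|\leq3/\epsilon$,
we deduce from~(\ref{tail}) and the boundedness of the $c_i$ that
$$|H(x)-H_d(x)|\leq\epsilon^{d^2-2d},\qquad|H_d(x)|\leq\epsilon^{-2d}.$$
By Cauchy's inequalities, the same bounds hold up to a constant factor for the
derivatives of order at most $m+2$ on the disc $|x|\leq2/\epsilon$. Set
$$q=j^{m+1}H_d(\ov a),\qquad A=DG(q),\qquad F(\ov x)=G(j^mH(\ov x)),\qquad
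\rho=\epsilon^{d^2/2}.$$
Recall that $G(q)=0$, that $|g(q)\det A|\geq\epsilon$, and that $G$ and $g$
are fixed polynomials. There is therefore a constant $C$, independent of $d$,
such that with $M=\epsilon^{-Cd}$ we have
$$\|A^{-1}\|\leq M,\qquad|g(q)|\geq1/M,\qquad\|F(\ov a)\|\leq M\rho^2,$$
and on the ball $\|\ov x-\ov a\|\leq\rho$,
$$\|dF(\ov x)-A\|\leq M\rho,\qquad|g(j^mH(\ov x))-g(q)|\leq M\rho .$$
For large $d$ we have $2M^2\rho<1$. By Lemma~\ref{newton}, $F$ then has a
nonsingular zero in the ball, and $g(j^mH(\ov x))$ does not vanish there. This
zero is a regular solution for~$H$.
\end{proof}

\section{Optimality of the Growth Condition}\label{optimal}

In this section $m=0$, and we write $y_i$ for $y_{i,0}$. We construct a
function $H$ whose set of zeros is stable under a map built from $H$ itself.

\begin{proposition}\label{example}
For every integer $l\geq1$ there is an entire function
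$H(x)=\sum_{i\geq1}x^i/a_i$, with positive real $a_i$, such that:
\begin{itemize}
\item[\rm(i)] $a_{i+1}>a_i^{\,i^l}>1$ for all large $i$;
\item[\rm(ii)] some polynomial map $G$ with integer coefficients has a well
balanced zero with nonzero $x$-coordinates, but $G(\ov x,H(\ov x))=0$ has no
solution.
\end{itemize}
\end{proposition}
\begin{proof}
Set $p=l+1$. Let $\Theta$ be the compact convex set of all families
$\theta=(\theta_{k,i})_{k\geq1,\ 0\leq i<p}$ of elements of $[1,3]$, with the
product topology. Given $\theta\in\Theta$, we set $z_1=1$ and define
recursively
$$w_{k,0}=z_k,\qquad
w_{k,i+1}=\theta_{k,i}\,w_{k,i}\prod_{j\leq k}\Big(1+\frac{w_{k,i}}{z_j}\Big),
\qquad z_{k+1}=w_{k,p}.$$
The factor $j=1$ shows that $w_{k,i+1}\geq\max(2w_{k,i},w_{k,i}^2)$. In
particular $z_{k+1}\geq\max(2z_k,z_k^2)$, and $w_{k,i}/z_j\leq2^{k-j}$ for
$i<p$ and $j>k$. The formula
$$\theta'_{k,i}=\prod_{j>k}\Big(1+\frac{w_{k,i}}{z_j}\Big)$$
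therefore defines a continuous map $\theta\mapsto\theta'$ from $\Theta$ to
itself. By the Schauder--Tychonoff theorem it has a fixed point. For this
fixed point, let
$$H(x)=x\prod_{j\geq1}\Big(1+\frac{x}{z_j}\Big).$$
Then $H(w_{k,i})=w_{k,i+1}$ for $i<p$. The $p$-th iterate $H^{\circ p}$ thus
sends $z_k$ to $z_{k+1}$, and it fixes $0$. Since the zeros of $H$ are $0$ and
the $-z_k$,
\begin{equation}\label{closed}
H(x)=0\ \Longrightarrow\ H(-H^{\circ p}(-x))=0 .
\end{equation}

Take $n=p+3$, and let $G=0$ be the following $n$ equations:
$$y_1=0,\quad x_2=-x_1,\quad x_{i+1}=y_i\ \ (2\leq i\leq p),\quad
x_{p+2}=-y_{p+1},\quad y_{p+2}\,y_{p+3}=1 .$$
If they hold with $y_i=H(x_i)$ for all $i$, then $y_{p+2}=0$
by~(\ref{closed}), which contradicts the last equation. On the other hand, the
Jacobian minor with respect to $y_1,x_2,\ldots,x_{p+2},y_{p+3}$ is $y_{p+2}$,
which does not vanish on $\{G=0\}$. This variety is parametrized by
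$x_1,y_2,\ldots,y_{p+2},x_{p+3}$, subject only to $y_{p+2}\neq0$, and on it
$$\ov x=(x_1,-x_1,y_2,\ldots,y_p,-y_{p+1},x_{p+3}).$$
Its general point is therefore a well balanced zero with nonzero
$x$-coordinates. This proves~(ii).

For $j<k$ we have $z_j\leq z_k^{1/2}\leq w_{k,i}^{1/2}$. Hence
$w_{k,i+1}\geq w_{k,i}^{(k+1)/2}$ and $z_{k+1}\geq z_k^{((k+1)/2)^p}$. Let
$\pi_k=z_1\cdots z_k$, so that $\pi_k\leq z_k^2$ by induction. The coefficient
$1/a_{k+1}$ is the $k$-th elementary symmetric function of the $1/z_j$, and
$\sum_{i\geq j}1/z_i\leq2/z_j$. It follows that
$2^{-k}\pi_k\leq a_{k+1}\leq\pi_k$. For large $k$ we have $\pi_k\geq2^{k+1}$,
and so
$$a_{k+2}\geq z_{k+1}\geq z_k^{((k+1)/2)^p}\geq a_{k+1}^{\frac12((k+1)/2)^p}.$$
Since $p=l+1$, this proves (i).
\end{proof}

\begin{theorem}\label{threshold}
For a nondecreasing function $\varphi:\N\to[2,\infty)$ the following are
equivalent.
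\begin{itemize}
\item[\rm(i)] $\varphi$ is not bounded by a polynomial.
\item[\rm(ii)] Let $H(x)=\sum_{i\geq1}x^i/a_i$, where the $a_i$ are any nonzero
complex numbers such that $|a_{i+1}|\geq|a_i|^{\varphi(i)}>1$ for all large
$i$. Then $G(\ov x,H(\ov x))=0$ has a solution whenever the polynomial map $G$
has a well balanced zero.
\end{itemize}
\end{theorem}
\begin{proof}
If (i) holds, then for every $l$ there are arbitrarily large $k$ with
$\varphi(k)\geq k^l$. As $\varphi$ is nondecreasing, the functions in (ii)
satisfy (L1) and (L2), and the main theorem applies. If (i) fails, there is
$l$ such that $\varphi(i)\leq i^l$ for all large $i$. Then
Proposition~\ref{example} contradicts (ii).
\end{proof}

\begin{remark}
The $a_i$ in Proposition~\ref{example} are real numbers. We do not know
whether a single value of $l$ in~(\ref{wilkie}) becomes sufficient when the
$a_i$ are required to be integers.
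\end{remark}

\section{The First-Order Theory}\label{theory}

Let $H$ be a generalized Liouville function. If $H(0)=0$, the main theorem and
the axiomatization in~\cite[section~2]{Koiran} show that $(\C,+,\times,H)$ is
a model of the limit theory of generic polynomials if and only if it satisfies
the universal axioms of that theory. In this section we make no such
assumption, and we study the structure
$$\C_H=(\C,+,\times,H,H',H'',\ldots).$$

\subsection{A Schanuel Inequality over Countable Subfields}

A second application of Proposition~\ref{avoid} shows that $H$ satisfies no
functional equation.

\begin{proposition}\label{functional}
Let $\gamma$ be a holomorphic map from a disc to $\C^n$, whose components are
nonconstant and pairwise distinct. The Zariski closure $V$ of the image of
$j^mH\circ\gamma$ has dimension greater than $n(m+1)$.
\end{proposition}
\begin{proof}
After restricting and reparametrizing $\gamma$, we may assume that
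$\gamma_1(\tau)=\tau$ and that the $\gamma_i$ are bounded, bi-Lipschitz, and
have images at positive distance from each other. This does not change $V$.
Choose a segment $[\tau_0,\tau_0+\rho]$ in the domain, with
$\tau_0\in\Q(\sqrt{-1})$ and $\rho>0$ rational.

Suppose that $\dim V\leq n(m+1)$. Write $V=\{G_{z_0}=0\}$, where $G_z$ is a
tuple of polynomials with list of coefficients $z\in\C^r$. Let $\Omega$ be the
set of those $z$ for which all the sets $\{G_z=0,\ x_1=\tau\}$ have dimension
less than $n(m+1)$. It is constructible over $\Q$. It contains $z_0$ because
$V$ is irreducible and $x_1$ is not constant on $V$. Take a compact set $Z$
with $z_0\in Z\subseteq\Omega$ as in Lemma~\ref{compact}.

Set $N=\lfloor d/(n(m+1))\rfloor$ and $\tau_k=\tau_0+k\rho/d$ for
$1\leq k\leq N$. Let $B_d$ be the set of
$(P,z,\ov x_1,\ldots,\ov x_N)\in\Pol_d\times\Omega\times\C^{nN}$ such that the
$nN$ coordinates of the $\ov x_k$ are pairwise distinct, the first coordinate
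of $\ov x_k$ is $\tau_k$, and $G_z(j^mP(\ov x_k))=0$ for all $k$. For fixed
$z$, each point $j^mP(\ov x_k)$ ranges over a set of dimension at most
$n(m+1)-1$. Fixing these $N$ points imposes $Nn(m+1)$ independent conditions
on $P$. Hence $\dim B_d\leq r+d-N$.

Fix a large integer $b$. Let $E_d$ be the set of
$(P,z,\ov x_1,\ldots,\ov x_N,\epsilon)$, with $z\in Z$ and $0<\epsilon<1$,
such that the $nN$ coordinates have modulus at most $b$ and mutual distances
at least $1/(bd)$, the first coordinate of $\ov x_k$ is $\tau_k$, and
$\|G_z(j^mP(\ov x_k))\|\leq\epsilon$ for all $k$. The hypotheses of
Proposition~\ref{avoid} are satisfied. However, by~(\ref{tail}) there is a
constant $C$ such that for all large $d$ and all $k$,
$$\|G_{z_0}(j^mH_d(\gamma(\tau_k)))\|\leq C^d\epsilon_d^{\,d^2}\leq\epsilon_d .$$
So $(H_d,z_0,\gamma(\tau_1),\ldots,\gamma(\tau_N),\epsilon_d)\in E_d$ for all
large $d$, a contradiction.
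\end{proof}

For an algebraic set $V\subseteq J_m^n$, let
$X_V=\{\ov x\in\C^n;\ j^mH(\ov x)\in V\}$. We call a countable subfield $K$ of
$\C$ \emph{closed} if it contains the coordinates of the isolated points of
$X_V$, for all $n$, $m$ and all $V$ defined over $K$. Such a field is
algebraically closed and stable under all the $H^{(j)}$, so it is a
substructure of $\C_H$. Each $X_V$ has at most countably many isolated points.
By iteration, every countable subset of $\C$ is therefore contained in a
closed subfield.

\begin{corollary}\label{schanuel}
Let $K$ be closed, and let $\ov b$ be a tuple of $n\geq1$ distinct elements of
$\C\setminus K$. Then $\td(j^mH(\ov b)/K)>n(m+1)$ for all $m$.
\end{corollary}
\begin{proof}
Let $V$ be the locus of $j^mH(\ov b)$ over $K$, and let $X$ be an irreducible
component of the analytic set $X_V$ through $\ov b$. Near a general point of
$X$, the set $X_V$ is a graph over $\dim X$ of the coordinates. Giving
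suitable values in $\Q(\sqrt{-1})$ to these coordinates, we obtain an isolated
solution of a system over $K$. Thus $X$ meets $K^n$. Since $b_i\notin K$, no
coordinate is constant on $X$. No two coordinates are identical on $X$ either.
We conclude by applying Proposition~\ref{functional} to a general holomorphic
disc in $X$.
\end{proof}

\subsection{Back and Forth}

\begin{theorem}\label{qm}
Let $H$ and $H^*$ be generalized Liouville functions, and let $K$ and $K^*$ be
closed subfields of $\C_H$ and $\C_{H^*}$.
\begin{itemize}
\item[\rm(i)] Any isomorphism $\sigma_0$ between the substructures $K$ and
$K^*$ is a partial elementary map from $\C_H$ to $\C_{H^*}$.
\item[\rm(ii)] Any subset of $\C$ which is definable in $\C_H$ with parameters
is countable or cocountable.
\end{itemize}
\end{theorem}

We deduce this from Corollaries~\ref{dense} and~\ref{schanuel} by the usual
predimension method for Hrushovski constructions, as
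in~\cite{KoiranGen,Zilber}. The idea of working over a countable closed
subfield to dispense with a Schanuel hypothesis is taken from Bays and
Kirby~\cite{BK}.

Below, $A$ and $B$ denote finite subsets of $\C\setminus K$. The integer
$\td(j^mH(A)/K)-(m+1)|A|$ is a nonincreasing function of $m$, and by
Corollary~\ref{schanuel} it is positive if $A\neq\emptyset$. Let $\delta(A)$
be its eventual value. Let $F_A$ be the algebraic closure of the field
generated over $K$ by all the $j^mH(A)$. If $A\subseteq B$ and $\ov b$
enumerates $B\setminus A$, then
\begin{equation}\label{relative}
\td(j^mH(\ov b)/F_A)-(m+1)|B\setminus A|\ \geq\ \delta(B)-\delta(A),
\end{equation}
with equality for large $m$. Indeed, for large $m$ the derivatives of order
greater than $m$ at the points of $B$ are algebraically independent over
$K(j^mH(B))$. One can then replace $F_A$ by $K(j^mH(A))$
in~(\ref{relative}), which gives the equality. The inequality follows because
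the left-hand side is nonincreasing in $m$.

We call $A$ \emph{strong} if $\delta(B)\geq\delta(A)$ for all $B\supseteq A$.
The empty set is strong. The same notation is used on the side of $H^*$.

\begin{proof}[Proof of Theorem~\ref{qm}]
Let $\mathcal F$ be the family of field isomorphisms $\sigma:F_A\to F_{A^*}$
extending $\sigma_0$ such that $A$ and $A^*=\sigma(A)$ are strong, and
$\sigma(H^{(j)}(a))=H^{*(j)}(\sigma(a))$ for all $a\in A$ and $j\geq0$. This
family contains $\sigma_0$. The restriction of $\sigma$ to $K\cup A$ is a
partial isomorphism for the graphs of the operations. By symmetry, (i) will
follow if we show that for any $c\notin K\cup A$, $\sigma$ extends to an
element of $\mathcal F$ defined on some $F_B$ with $A\cup\{c\}\subseteq B$.

Choose $B\supseteq A\cup\{c\}$ with $\delta(B)$ minimal. Since
$\delta(A\cup\{c\})\leq\delta(A)+1$, there are two cases.

\medskip\noindent\emph{Case 1: $\delta(B)=\delta(A)+1$.}
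Then $A\cup\{c\}$ is strong, and $c,H(c),H'(c),\ldots$ are algebraically
independent over $F_A$ by~(\ref{relative}). Choose a closed subfield
$K'\supseteq F_{A^*}$ of $\C_{H^*}$ and an element $c^*\notin K'$. For any
$B^*\supseteq A^*\cup\{c^*\}$, Corollary~\ref{schanuel} over $K'$ and the
equality in~(\ref{relative}) give
$$\delta(B^*)\geq\delta(B^*\cap K')+1\geq\delta(A^*)+1 .$$
Hence $c^*$ has the same two properties as $c$, and we can extend $\sigma$ by
sending $c$ to $c^*$.

\medskip\noindent\emph{Case 2: $\delta(B)=\delta(A)$.}
Any set between $A$ and $B$ with this value of $\delta$ is strong. Extending
$\sigma$ step by step along a maximal chain of such sets, we may assume that
\begin{equation}\label{minimal}
\delta(B')>\delta(A)\quad\mbox{whenever }A\subsetneq B'\subsetneq B .
\end{equation}
Let $\ov b=(b_1,\ldots,b_n)$ enumerate $B\setminus A$. Take $m$ so large that
equality holds in~(\ref{relative}). The locus $V$ of $j^mH(\ov b)$ over $F_A$
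has dimension $n(m+1)$. Let $V^*$ be its conjugate under $\sigma$.

It is enough to find a tuple $\ov b^*$ of distinct elements outside
$K^*\cup A^*$ such that $j^mH^*(\ov b^*)\in V^*$. Indeed, since $A^*$ is
strong, (\ref{relative}) then shows that
$\td(j^{m'}H^*(\ov b^*)/F_{A^*})=n(m'+1)$ for all $m'\geq m$. So
$j^mH^*(\ov b^*)$ is generic in $V^*$ over $F_{A^*}$, and the higher
derivatives are algebraically independent over $F_{A^*}(j^mH^*(\ov b^*))$. The
same is true of $\ov b$ over $F_A$. Hence $\sigma$ extends to an isomorphism
$F_B\to F_{B^*}$ which respects the derivatives, where $B^*$ is $A^*$ together
with the $b_i^*$. The set $B^*$ is strong because $\delta(B^*)=\delta(A^*)$.

Suppose first that some $b_i$ lies in $F_A$. Then
$\delta(A\cup\{b_i\})\leq\delta(A)$, so that $n=1$ by~(\ref{minimal}) and
$V=\{b_1\}\times\C^{m+1}$. We take $b_1^*=\sigma(b_1)$.

Otherwise $V$ is free. By (\ref{relative}) and~(\ref{minimal}) it is broad,
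and $\dim\pr_IV>(m+1)|I|$ for every nonempty proper subset $I$. The same holds
for $V^*$. By Corollary~\ref{schanuel}, $V$ is not defined over $K$. So $V^*$
is not defined over $K^*$, and its $K^*$-rational points are not Zariski
dense. There is therefore a dense open subset $U$ of $V^*$, defined over
$F_{A^*}$, with the following properties:
\begin{itemize}
\item $U$ has no $K^*$-rational point;
\item on $U$, the $x_i$ are pairwise distinct and lie outside $A^*$;
\item for every nonempty proper subset $I$, the fibers of $\pr_I$ on $U$ have
dimension less than $(m+1)(n-|I|)$.
\end{itemize}
By Corollary~\ref{dense} there is $\ov b^*$ with $j^mH^*(\ov b^*)\in U$. Let
$I=\{i;\ b_i^*\in K^*\}$. This is a proper subset by the first property. If it
were nonempty, $j^mH^*(\ov b^*)$ would lie in a fiber of $\pr_I$ over a
$K^*$-rational point, and we would have
$$\td\big(j^mH^*((b_i^*)_{i\notin I})/F_{A^*}\big)<(m+1)(n-|I|).$$
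By~(\ref{relative}) this is impossible, since $A^*$ is strong. Hence
$I=\emptyset$, and $\ov b^*$ is as required. This proves~(i).

\medskip
For (ii), take $H^*=H$, let $K^*=K$ be a closed subfield containing the
parameters, and let $\sigma_0$ be the identity. For any $c\notin K$,
Corollary~\ref{schanuel} shows that $\{c\}$ is strong and that
$c,H(c),H'(c),\ldots$ are algebraically independent over $K$. Any element of
$\C\setminus K$ is therefore sent to any other by some member of $\mathcal F$,
and all these elements satisfy the same formulas over $K$. The definable set
is thus either contained in $K$ or contains $\C\setminus K$.
\end{proof}

\end{document}
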